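\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jl}{J^{\mathrm{l}}}
\newcommand{\Jr}{J^{\mathrm{r}}}
\newcommand{\Uaff}{\mathcal{U}_q(\widehat{\mathrm{sl}}_4)}

\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Planar Feynman integrals on four-dimensional\\[0.3em]
quantum space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feynman rules are given for all massless planar scalar graphs on the Euclidean form of quantum Minkowski space. It is shown that a graph which converges classically converges for every $0<q<1$ and has the classical Feynman integral as its limit for $q\to1$. If, in addition, all faces have at least four sides, the integral satisfies the Ward identities of the noncommutative differential calculus exactly. Fishnet integrals are invariant under the quantum affine algebra of $\mathrm{sl}_4$. The results are applied to the question whether $q$-deformation regularizes quantum field theory. For planar massless $\phi^4$ theory with these rules it is answered to all orders. In momentum space every convergent graph keeps its symmetry and no divergence is removed. In position space every graph is finite, but quantum translation invariance has an anomaly which no scale invariant local counterterm cancels.
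\end{abstract}

\section{Introduction}

\subsection{Quantum space-time as a regulator}

The oldest reason for studying field theory on noncommutative spaces is Heisenberg's proposal that a fundamental length might remove ultraviolet divergences \cite{Heisenberg}. Quantum Minkowski space \cite{Carow} is an attractive place to test it, because Poincar\'e symmetry is deformed there rather than broken. Translations act by the partial derivatives of a covariant differential calculus \cite{Majid93}, there are invariant integrals \cite{KempfMajid,Wachter}, and there is a Euclidean form, related to the Minkowski form by a twist \cite{Majid94}.

Majid proposed to use $q$ as a regulator and found that some loop divergences turn into poles at $q=1$ \cite{Majid90}. Oeckl developed a braided perturbation theory, showed that the basic divergent graph of $\phi^4$ theory becomes finite on the quantum two-sphere, and named higher dimensions as the next step \cite{Oeckl}. Bachmaier and Blohmann separated the differential calculus on quantum Minkowski space and solved the free Klein-Gordon equation, with the aim of coupling fields by multiplying them within the algebra of quantum space-time \cite{BB}. To our knowledge there has been no treatment of general loop graphs in four dimensions in which both convergence and quantum translation invariance could be decided.

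The same problem has recently come up in the theory of integrable systems. Classical fishnet integrals have a Yangian symmetry \cite{Chicherin}, part of which extends to non-conformal planar graphs \cite{LM}. Ferrando, Loebbert, and Wang deform this symmetry to a quantum affine one for Feynman integrals in one dimension \cite{FLW}. They give Feynman rules with Jackson sums and arbitrary propagator powers, compute examples, prove the nonlocal symmetries for all tree graphs, and propose an extension to higher dimensions. Their paper is the closest earlier work. Here we treat four dimensions and planar graphs with any number of cycles, for the physical massless propagator.

\subsection{Loop sums and noncommutative calculus}

In four dimensions a vertex applies the Haar state of $SU_q(2)$, which is not a trace, to a product of noncommuting harmonics. Every propagator is an infinite sum over spins. This causes two difficulties. First, quantum dimensions grow exponentially with the spin, so it is not clear what becomes of classical power counting. Second, the Leibniz rule contains an operator which also grows exponentially. An integration by parts inside a loop can therefore leave a boundary term at infinite spin, even if the graph converges. We will see that this happens for the triangle. Covariance of vertices and propagators does not imply covariance of the integral.

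The key to both problems is that the Leibniz rule dictates a shift of the radial coordinate around every face of the graph. This shift, which we call the flux, is the number of sides of the face minus four. If no flux is negative, it supplies exactly the decay which compensates the growth in the Leibniz rule. If the classical graph has a short distance divergence in $\phi^4$ theory, the flux makes it finite.

Several of our tools have classical models. The expansion of the propagator is the Gegenbauer technique \cite{CKT}. Its terms are $q$-deformed relativistic spin networks \cite{Barrett}, whose positivity for $q=1$ is due to Pfeiffer \cite{Pfeiffer}. Power counting goes back to Weinberg \cite{Weinberg}, the tour around a spanning tree to Mullin \cite{Mullin}, and the norm we use to Eymard \cite{Eymard}. Quantum group currents with a tail appear in \cite{BF}. The conformal action of $\mathcal{U}_q(\mathrm{sl}_4)$ on quantum matrices is described in \cite{SV}.

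\subsection{Structure, main results, notation}

Sec.~\ref{sec:calc} sets up the calculus in polar coordinates, separates the derivatives, and proves that the propagator is invariant.

In Sec.~\ref{sec:feyn} we define the Feynman integral $I_q$ of an arbitrary connected plane graph. The first main result is Theorem~\ref{th:conv}: under Weinberg's conditions $I_q$ converges absolutely and tends to the classical integral. For graphs with quadrangular faces these conditions are also necessary, for each $q$.

Sec.~\ref{sec:ward} contains the second main result, Theorem~\ref{th:ward}. It gives exact Ward identities for quantum translations, conjugate translations, and special conformal transformations. For fishnets they combine into an action of $\Uaff$, whose relations are checked in Appendix~\ref{sec:app}.

In Sec.~\ref{sec:phi4} we turn to planar $\phi^4$ theory. Corollary~\ref{th:mom} says that deforming momentum space does not regularize. Theorem~\ref{th:pos} says that deforming position space regularizes every graph, at the price of an anomaly. Sec.~\ref{sec:concl} states the limits of these results.

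Notation: We take $0<q<1$ and write
\begin{equation}
 \hbar=-\ln q,\qquad \mu=\frac{q^{-1}-q}{2},\qquad
 [n]=\frac{q^{-n}-q^n}{q^{-1}-q}.
\end{equation}
We will use the elementary bounds
\begin{equation}\label{eq:qn}
 q^{1-n}\max\Bigl(1,\frac{n}{1+2\hbar n}\Bigr)\le [n]\le n\,q^{1-n}.
\end{equation}
The letter $C$ denotes constants which may depend on the graph and the test functions, but not on summation variables.

\section{Differential calculus on quantum Euclidean space}
\label{sec:calc}

\subsection{Quantum Euclidean space}

Let $\A$ be the algebra of functions on $SU_q(2)$. It is generated by $a,b,c,d$ with $a^*=d$, $b^*=-qc$, and
\begin{equation}\label{eq:rel}
\begin{gathered}
 ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
 ad-qbc=da-q^{-1}bc=1 .
\end{gathered}
\end{equation}
We need the following standard facts \cite[Ch.~4]{KS}. We have $\A=\bigoplus_{n\ge1}\A_n$, where $\A_n$ is spanned by the matrix elements of the irreducible unitary corepresentation $t=t^{(n)}$ of dimension $n$. Let $P_n$ be the projection onto $\A_n$. The Haar state $h$ is given by $P_1f=h(f)1$. Let $\theta$ be the automorphism with $\theta a=qa$, $\theta d=q^{-1}d$, which fixes $b$ and $c$. In the standard weight basis $\theta(t)=DtD$, where $D$ is diagonal with entries $D_i=q^{(n+1)/2-i}$, and
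\begin{equation}\label{eq:haar}
 h\circ\theta=h,\qquad h(fg)=h(\theta^2(g)f),\qquad
 h(t_{ij}^*t_{kl})=\delta_{ik}\delta_{jl}\frac{D_i^2}{[n]} .
\end{equation}
Different $\A_n$ are orthogonal for the form $h(fg)$. The left and right regular actions of $\mathcal{U}_q(\mathrm{su}_2)$ on $\A$ are the quantum rotations.

The coordinates of quantum Euclidean space are $ra,rb,rc,rd$, where the radius $r$ is central. They generate the algebra of $2\times2$ quantum matrices \cite{Majid94}. We let $r$ take the values $q^k$. A \emph{function} is thus a map $f:\Z\to\A$, and $\D$ denotes the space of functions with finite support. The scaling operator and the scale invariant integral are
\begin{equation}
 (\kappa f)(k)=f(k+1),\qquad \int f=\mu\sum_{k\in\Z}h(f(k)).
\end{equation}
The classical counterpart of $\int r^4f$ is $\int f\,d^4x/2\pi^2$.

\subsection{Separation of the derivatives}

\begin{Definition}
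Put $\tau_+=a$ and $\tau_-=d$. For signs $\epsilon,\eta=\pm1$ and a weight $\Delta\in\Z$ define
\begin{equation}\label{eq:E}
 \xi=r^{-\epsilon}\tau_\eta,\qquad K=\kappa^{\epsilon\eta}\theta^{-1},\qquad
 E^{(\Delta)}f=\xi f-q^{-\eta\Delta}(Kf)\,\xi .
\end{equation}
We write $E^{(\Delta)}_{\epsilon\eta}$ when the signs matter.
\end{Definition}

Since $K$ is an automorphism, we have
\begin{equation}\label{eq:leib}
 E^{(\Delta+\Delta')}(fg)=(E^{(\Delta)}f)g+q^{-\eta\Delta}(Kf)E^{(\Delta')}g,
 \qquad \kappa E^{(\Delta)}=q^{-\epsilon}E^{(\Delta)}\kappa .
\end{equation}
The operator $E^{(0)}_{++}$ annihilates $ra,rb,rc$ and maps $rd$ to $1-q^2$. It is therefore a multiple of the quantum partial derivative with respect to $rd$. The other partial derivatives are obtained from it by rotations. The operator $E_{+-}$ belongs to the conjugate calculus, as $(E^{(0)}_{++}f)^*=-E^{(0)}_{+-}K_{+-}^{-1}f^*$. The operators with $\epsilon=-1$ arise by the inversion $r\mapsto r^{-1}$. They are special conformal transformations.

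From $K\xi=q^{-2\eta}\xi$ and Eq.~\eqref{eq:haar} we obtain for $f\in\D$
\begin{equation}\label{eq:parts}
 \int r^wKf=q^{-\epsilon\eta w}\int r^wf,\qquad
 \int r^w(Kf)\xi=q^{\eta(4-\epsilon w)}\int r^w\xi f .
\end{equation}
In particular $\int E^{(4)}f=0$, so that
\begin{equation}\label{eq:adj}
 \int(E^{(\Delta)}f)\,g=-q^{-\eta\Delta}\int(Kf)\,E^{(4-\Delta)}g .
\end{equation}
As in the Minkowski case \cite{BB}, the derivatives split into two radial difference operators.

\begin{Proposition}\label{th:sep}
If $f$ takes values in $\A_n$, then
\begin{equation}\label{eq:sep}
 E^{(\Delta)}f=r^{-\epsilon}\sum_{\sigma=\pm1}
 \bigl(1-q^{\eta(1-\Delta-\sigma n)}\kappa^{\epsilon\eta}\bigr)P_{n+\sigma}(\tau_\eta f).
\end{equation}
\end{Proposition}

\begin{proof}
Multiplication by $\tau=\tau_\eta$ changes $n$ by $\pm1$. So we have to show that $P_{n+\sigma}(\theta^{-1}(f)\tau)=q^{\eta(1-\sigma n)}P_{n+\sigma}(\tau f)$ for $f\in\A_n$. By Eqs.~\eqref{eq:rel}, $\tau x-q^\eta\theta^{-1}(x)\tau$ is a constant for each generator $x$. As $f$ is a combination of products of $n-1$ generators, this proves the case $\sigma=1$. Applying this case to $g\in\A_{n-1}$ gives
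\[
 h(g\,\theta^{-1}(f)\tau)=q^{2\eta}h(\tau g\,\theta^{-1}f)
 =q^{\eta n}h(\theta^{-1}(g)\tau\,\theta^{-1}f)=q^{\eta(n+1)}h(g\tau f),
\]
which is the case $\sigma=-1$.
\end{proof}

\subsection{The propagator}

The quantum analogue of the zonal harmonic on the three-sphere is
\begin{equation}
 \chi_n=\sum_{i,j}D_i^{-2}\,t_{ij}\otimes t_{ij}^*\in\A_n\otimes\A_n .
\end{equation}
Multiplying its two factors gives $[n]$, and by Eq.~\eqref{eq:haar}
\begin{equation}\label{eq:repro}
 (\id\otimes h)\bigl(\chi_n(1\otimes f)\bigr)=[n]^{-1}P_nf .
\end{equation}
Thus $[n]\chi_n$ is the inverse of the form $h(fg)$ on $\A_n$. It follows that $\chi_n$ is invariant under rotations and that
\begin{equation}\label{eq:flip}
 (\theta\otimes\theta)\chi_n=\chi_n,\qquad
 \mathrm{flip}(\chi_n)=(\theta^2\otimes\id)\chi_n .
\end{equation}
The conjugate unitary corepresentation is $\bar t_{ij}=D_i^{-1}t_{ij}^*D_j$. In terms of the exterior tensor product and the vector $\Omega$ with components $\delta_{ij}D_i^{-1}$ we have
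\begin{equation}\label{eq:Omega}
 \chi_n=\langle\Omega,(t\boxtimes\bar t)\Omega\rangle,\qquad |\Omega|^2=[n].
\end{equation}
Moreover $\bar t_{ij}=R(t_{ji})$, where $R$ is the unitary antipode. Hence $\chi_n$ is the image of the character $\operatorname{tr}t$ under the coproduct followed by $\theta^{-1}\otimes R$. This map is an algebra homomorphism $\A\to\A\otimes\A^{\mathrm{op}}$. So in $\A\otimes\A^{\mathrm{op}}$ the $\chi_n$ multiply by the Clebsch-Gordan rule.

\begin{Definition}
The propagator between the radii $q^k$ and $q^{k'}$ is the formal series
\begin{equation}
 G(k-k')=\sum_{n\ge1}q^{n|k-k'|}\chi_n .
\end{equation}
\end{Definition}

This deforms the Gegenbauer expansion of $|x||y|/|x-y|^2$. Pairing the second factor with a function turns $G$ into an operator, which acts on $\A_n$-valued functions as $G_n(\kappa)=[n]^{-1}\sum_{j}q^{n|j|}\kappa^j$. It inverts the $q$-Laplacian $q^n+q^{-n}-\kappa-\kappa^{-1}$ up to the factor $2\mu$.

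\begin{Proposition}\label{th:prop}
For all four choices of signs,
\begin{equation}\label{eq:Ginv}
 (K\otimes K)G=G,\qquad
 \bigl(E^{(1)}\otimes\id+q^{2\eta}K\otimes E^{(1)}\bigr)G=0 .
\end{equation}
\end{Proposition}

\begin{proof}
The first equation holds for each term of $G$. Pair the second factor of the second equation with an element of $\D$ and use Eq.~\eqref{eq:adj}. The claim becomes the operator identity $E^{(1)}G=q^\eta GE^{(3)}$.

Put $Z=\kappa^{\epsilon\eta}$, so that $G_n(Z)=G_n(\kappa)$ and $Zr^{-\epsilon}=q^{-\eta}r^{-\epsilon}Z$. For a sign $\rho$ comparison of coefficients gives
\[
 H^\rho_n(Z):=(1-q^{-\rho n}Z)G_n(Z)=-2\rho\mu\sum_jq^{\rho n(j-1)}Z^j,
\]
where $j\ge1$ if $\rho=1$, and $j\le0$ if $\rho=-1$. By Proposition~\ref{th:sep}, the parts of $E^{(1)}G$ and $GE^{(3)}$ which lead from $\A_n$ to $\A_{n+\sigma}$ have the radial factors $r^{-\epsilon}H^{\eta\sigma}_n(Z)$ and $r^{-\epsilon}H^{\eta\sigma}_{n+\sigma}(q^{-\eta}Z)$. The second is $q^{-\eta}$ times the first.
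\end{proof}

\section{Feynman integrals}
\label{sec:feyn}

\subsection{Feynman rules}

Let $\Gamma$ be a connected plane graph with vertex set $V$ and edge set $\Ed$. Loops and multiple edges are allowed. Let $N\ge1$ legs be attached to vertices $v_1,\dots,v_N$ in the outer face, numbered in cyclic order. Vertices without legs are called internal. Leg $i$ carries a weight $\Delta_i\in\Z$ and a test function $f_i\in\D$. Every half-edge has weight $1$. We put
\begin{equation}
 w_v=4-(\text{sum of the weights at }v).
\end{equation}
The number of sides of an inner face $F$ is denoted by $|F|$. An edge counts twice if $F$ lies on both of its sides.

To order the noncommuting factors, choose a spanning tree $T$ with root $v_1$ and walk once around it, starting just before the first leg. During this \emph{tour} we write down a word. A leg, or a half of an edge outside $T$, is recorded as a letter when we cross it. The two halves of a tree edge are recorded, the one nearer the root first, when we first walk along it. By planarity the word has the following properties.
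\begin{itemize}
\item The letters of a vertex occur in their cyclic order. The letters between two consecutive ones, if any, make up the vertices of a subtree.
\item The letters between the two halves of an edge make up complete edges. They include no leg.
\end{itemize}

We orient each edge from its first letter to its second. The tour also orients the boundary of each inner face $F$, in the same rotational sense for all faces and all trees. The sides of $F$ which are traversed against their orientation are the edge across which the tour first enters $F$, and the tree edges walked towards the root. A \emph{cochain} $\lambda$ is an integer valued function on oriented edges. Its \emph{flux} through $F$ is the sum of the $\lambda_e$ over the sides traversed against their orientation, minus the sum over the other sides. Two cochains have the same fluxes if and only if they differ by a coboundary.

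Let $s$ be the cochain which vanishes on $T$ and has the flux $|F|-4$ through every inner face. For $e\notin T$ this means
\begin{equation}\label{eq:s}
 s_e=\sum_F(|F|-4),
\end{equation}
summed over the faces inside the cycle which $e$ forms with $T$.

\begin{Definition}\label{def:I}
Assign $k_v\in\Z$ to each vertex and a label $n_e\ge1$ to each edge. For an edge $e$ from $u$ to $v$ put $k_e=k_u-k_v+s_e$. Place $f_i(k_{v_i})$ at leg $i$ and $\chi_{n_e}$ at the two letters of $e$. Multiply the letters of each vertex in their order and apply $h$ at every vertex. Call the resulting number $\N(n,k)$. The Feynman integral of $\Gamma$ is
\begin{equation}\label{eq:I}
 I_q(f_1,\dots,f_N)=\mu^{|V|}\sum_{k,n}\N(n,k)
 \prod_{v\in V}q^{w_vk_v}\prod_{e\in\Ed}q^{n_e|k_e|}.
\end{equation}
We say that it converges if the series converges absolutely for all test functions.
\end{Definition}

By linearity we may take $f_i(k)=\varphi_i(q^k)g_i$, where $\varphi_i$ is continuous with compact support in $(0,\infty)$ and $g_i$ is a matrix element $t^{(m)}_{jl}$. Then $\N(n,k)=\N(n)\prod_i\varphi_i(q^{k_{v_i}})$. We call $f_i$ radial if $g_i=1$. The classical integral is
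\begin{equation}\label{eq:I1}
 I_1=\int\prod_{v\in V}\frac{d^4x_v}{2\pi^2}
 \prod_{e=uv}\frac1{|x_u-x_v|^2}\prod_i\frac{f_i(x_{v_i})}{|x_{v_i}|^{\Delta_i}} .
\end{equation}

For $S\subset\Ed$ let $\rk S$ be the size of a maximal forest in $S$, and put $\nu(S)=2\rk S-|S|$. Weinberg's conditions at short and at long distances are:
\begin{itemize}
\item[(S)] $\nu(S)\ge1$ for every nonempty $S\subset\Ed$.
\item[(L)] Every nonempty set $U$ of internal vertices meets more than $2|U|$ edges.
\end{itemize}
They are necessary for the convergence of $I_1$, as one sees by shrinking a component of $S$ to a point or scaling $U$ to infinity. They are also sufficient \cite{Weinberg}, which will follow again below.

\subsection{Estimates along a spanning tree}

We need slightly more general networks. For a cochain $\lambda$ let $\N(n;\lambda)$ be defined like $\N(n)$, but with $(\theta^{\lambda_e}\otimes\id)\chi_{n_e}$ on the edge $e$. We also allow one extra letter $\tau_\eta$ at an arbitrary place of one vertex.

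\begin{Proposition}\label{th:tree}
Let $T'$ be any spanning tree, and let $\lambda'$ have the same fluxes as $\lambda$. Then
\begin{equation}\label{eq:tree1}
 |\N(n;\lambda)|\le C\prod_{e}q^{-|\lambda'_e|(n_e-1)}
 \prod_{e\in T'}[n_e]^{-1}\prod_{e\notin T'}[n_e].
\end{equation}
For $\lambda=0$ we can even sum over the labels of the tree,
\begin{equation}\label{eq:tree2}
 \sum_{(n_e)_{e\in T'}}|\N(n)|\prod_{e\in T'}[n_e]\le C\prod_{e\notin T'}[n_e].
\end{equation}
The constants are uniform for $q\ge q_0>0$. If all $g_i=1$ and there is no extra letter, then $\N(n)\ge0$.
\end{Proposition}

\begin{proof}
We first change the tree. The word determines an orientation of each edge and, at each vertex, a mark in the corner between the last and the first letter. The network depends on the word only through these data.

By Eq.~\eqref{eq:haar}, moving the last letter of a vertex to the front replaces $\lambda_e$ by $\lambda_e+2$ if this letter is the beginning of $e$, and by $\lambda_e-2$ if it is the end. For a leg or the extra letter the move gives a power of $q$. By Eq.~\eqref{eq:flip}, reversing $e$ replaces $\lambda_e$ by $2-\lambda_e$. For every inner face $F$ both moves preserve the number
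\begin{equation}\label{eq:count}
 \mathrm{flux}_F(\lambda)+2\,\#\{\text{marks in }F\}
 -2\,\#\{\text{sides of $F$ traversed against}\}.
\end{equation}
In a tour, the marks in $F$ are exactly the corners passed just before walking a tree edge towards the root. So the last two terms of \eqref{eq:count} add up to $-2$, whatever the tree. Hence passing from $T$ to $T'$ preserves all fluxes. A coboundary is removed by applying a power of $\theta$ to all letters of each vertex. This again gives only a power of $q$ which does not depend on $n$. We may therefore assume that $T=T'$, that $\lambda=\lambda'$, and that the extra letter is not the first of its vertex.

For $x\in\A^{\otimes m}$ let $\|x\|$ be the infimum of $\sum_l|\alpha_l||\beta_l|$ over all representations $x=\sum_l\langle\alpha_l,\pi_l\beta_l\rangle$, where each $\pi_l$ is an exterior product of $m$ finite dimensional unitary corepresentations. This norm has three properties.
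\begin{itemize}
\item Multiplying two tensor factors does not increase it, because a tensor product of unitary corepresentations is unitary.
\item Applying $P_n$ to one factor replaces $\alpha_l,\beta_l$ by isotypic components. So $\sum_n\|P_nx\|\le\|x\|$ by the Cauchy-Schwarz inequality.
\item Applying $\theta^{\pm1}$ to a factor in $\A_n$ applies $D^{\pm1}$ to $\alpha_l$ and $\beta_l$. This multiplies the norm by at most $q^{1-n}$.
\end{itemize}

Start with the tensor product of the $g_i$, the extra letter, and the $\chi_{n_e}$ for $e\notin T$. By Eq.~\eqref{eq:Omega} its norm is at most $\prod_{e\notin T}[n_e]$. Apply the powers of $\theta$ on these edges, and evaluate the vertices from the leaves to the root. At a leaf with tree edge $e$, multiply all letters but the first. By Eq.~\eqref{eq:repro}, the Haar state and the edge $e$ then apply $[n_e]^{-1}\theta^{\lambda_e}P_{n_e}$ to this product and hand it to the parent vertex. At the root apply $P_1$. The three properties give both estimates.

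Finally, if $\lambda=0$ and $g_i=1$, we start with an element of the form $\langle\alpha,\pi\alpha\rangle$, and every step preserves this form.
\end{proof}

If the legs are joined at an auxiliary point, the count \eqref{eq:count} applies to the new bounded faces as well. This shows that $\N(n)$ does not depend on $T$ at all. A change of $T$ alters $s$ by a coboundary, so it changes $I_q$ only by a power of $q$ and by powers of $\kappa$ acting on the test functions. If all inner faces are quadrangles, then $s=0$ and $I_q$ is independent of $T$.

The evaluation in the proof also gives a formula that we will use. Let all $g_i=1$, let a cycle of length $\ell$ carry the label $n$, and let all other labels be $1$. Choosing $\ell-1$ edges of the cycle in the tree, we find
\begin{equation}\label{eq:cycle}
 \N=[n]^{2-\ell}.
\end{equation}

\subsection{Convergence and classical limit}

We prepare two inequalities. Given the labels, put $M=\max_en_e$ and $S_l=\{e:n_e>l\}$. Let $T'$ be a spanning tree which maximizes $\sum_{e\in T'}n_e$. Then $|T'\cap S_l|=\rk S_l$ for all $l$. So for every increasing function $\psi$ with $\psi(1)=0$,
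\begin{equation}\label{eq:greedy}
 \sum_{e\in T'}\psi(n_e)-\sum_{e\notin T'}\psi(n_e)
 =\sum_{l=1}^{M-1}\bigl(\psi(l+1)-\psi(l)\bigr)\nu(S_l).
\end{equation}
Under (S) this is at least $\psi(M)$.

Next, let a nonempty set $U$ of internal vertices contain $e(U)$ edges, and let $\partial U$ edges leave it. Put $w(U)=\sum_{v\in U}w_v=4|U|-2e(U)-\partial U$. Conditions (S) and (L) give
\[
 \partial U+w(U)=4|U|-2e(U)\ge4,\qquad
 \partial U-w(U)=2\bigl(e(U)+\partial U-2|U|\bigr)\ge2 .
\]
Suppose that $s=0$ and all $k_{v_i}=0$. Summing these inequalities over the level sets $U=\{v:k_v>l\}$ and $U=\{v:k_v<-l\}$, $l\ge0$, gives $\sum_vw_vk_v+\sum_e|k_e|\ge2|k|_\infty$, where $|k|_\infty=\max_v|k_v|$. In general the left hand side changes by at most $C(1+\max_i|k_{v_i}|)$. On the support of the test functions $\hbar|k_{v_i}|$ is bounded. There we obtain
\begin{equation}\label{eq:radial}
 \prod_vq^{w_vk_v}\prod_eq^{|k_e|}\le C\,q^{2|k|_\infty},
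\end{equation}
uniformly for $q\ge q_0$.

\begin{Theorem}\label{th:conv}
Let $\Gamma$ be a connected plane graph with legs in the outer face.
\begin{itemize}
\item[(a)] If (S) and (L) hold, then $I_q$ converges for all $0<q<1$. For fixed $\varphi_i$ and $g_i$ we have $\lim_{q\to1}I_q=I_1$.
\item[(b)] If (L) fails, then $I_q$ diverges for every $q$. If all inner faces are quadrangles, the same is true if (S) fails.
\item[(c)] If $I_1=\infty$ for some nonnegative radial test functions, then $I_q\to\infty$ for these functions as $q\to1$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Fix $n$ and a maximal tree $T'$. By \eqref{eq:radial} the radial part of a term is at most $Cq^{2|k|_\infty}\prod_{e\in T'}q^{(n_e-1)|k_e|}$. The first factor provides a factor $q^{|k_e|/|V|}$ for each tree edge and a factor $q^{|k_{v_1}|/|V|}$. Using these $k_e$ and $k_{v_1}$ as summation variables, we bound the sum over $k$, including $\mu^{|V|}$, by $C\prod_{e\in T'}(1+2\hbar n_e)/n_e$.

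Put $p(n)=|\N(n)|\prod_{e\in T'}[n_e]\prod_{e\notin T'}[n_e]^{-1}$. Use \eqref{eq:qn}, and use \eqref{eq:greedy} for $\psi(n)=n-1$ and for $\psi(n)=\ln n$. The absolute values of all terms with the labels $n$ then add up to at most
\[
 C\,p(n)\,(1+2\hbar M)^{2|V|}q^{M-1}M^{-2}\prod_{e\notin T'}n_e^{-1}
 \le \frac{C\,p(n)}{M}\prod_{e\notin T'}n_e^{-1-1/|\Ed|}.
\]
By \eqref{eq:tree2} the sum of $p(n)$ over the tree labels is bounded, and there are finitely many trees. Hence the labels with $M\ge M_0$ contribute at most $C/M_0$, uniformly for $q\ge q_0$. This proves convergence and allows us to take the limit for each $n$ separately.

For fixed $n$ the sum over $k$ is a Riemann sum in the variables $\hbar k_v$. It is dominated by \eqref{eq:radial}, and $\mu/\hbar\to1$. The number $\N(n)$ is a finite expression in Clebsch-Gordan coefficients and hence continuous at $q=1$. There it is the integral of the $g_i$ and the zonal harmonics over a product of three-spheres. So $I_q$ tends to the termwise Gegenbauer expansion of \eqref{eq:I1}, and this series converges absolutely.

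To identify its sum, insert $z^{n_e}$ on each edge with $z<1$. Let $\varrho\le1$ be the ratio of the two radii and $\vartheta$ the angle. The propagator becomes $|x|^{-1}|y|^{-1}(z\varrho+(z\varrho)^{-1}-2\cos\vartheta)^{-1}$, which increases to $|x-y|^{-2}$ as $z\to1$. Monotone convergence identifies the sum with $I_1$ for nonnegative radial test functions. Dominated convergence gives the general case.

(b) Take $f_i(k)=\delta_{k,0}$. All terms are nonnegative by Proposition~\ref{th:tree}. If $U$ violates (L), then $\partial U\le w(U)$. The terms with all $n_e=1$, with $k_v=-l$ on $U$, and with $k_v=0$ elsewhere are then bounded below as $l\to\infty$.

If all inner faces are quadrangles, then $\Gamma$ is bipartite and $s=0$. A simple bipartite plane graph with $m\ge3$ vertices has at most $2m-4$ edges. So (S) can fail only if there is a double edge. By \eqref{eq:cycle}, the term with $k=0$, with the label $n$ on these two edges, and with all other labels $1$ equals $\mu^{|V|}$ for every $n$.

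(c) All terms are nonnegative, and the Gegenbauer series sums to $I_1$ by the monotone convergence above. Now apply Fatou's lemma.
\end{proof}

\section{Ward identities}
\label{sec:ward}

\subsection{Spectral parameters}

We keep a count along the tour. It starts at $0$, increases by $1$ whenever we walk along a tree edge in either direction, and decreases by the weight of each leg or half-edge that we cross. Let $\gamma_j$ be its value on arrival at the letter $j$, with one exception: the second letter of a tree edge gets the value of the first plus $2$. We write $\Delta_j$ for the weight of the letter $j$.

If $j<j'$ are the two letters of an edge $e$, then
\begin{equation}\label{eq:gedge}
 \gamma_{j'}=\gamma_j+2+s_e .
\end{equation}
For tree edges this is the definition. Otherwise, let the tour between $j$ and $j'$ pass $\ell$ sides of tree edges and cross $m$ other edges, each of them twice. Then $\gamma_{j'}-\gamma_j=\ell-2m-1$. The $m+1$ enclosed faces have $\ell+2m+1$ sides in total, so $s_e=\ell-2m-3$. This calculation is the reason for the flux $|F|-4$.

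If $j<j'$ are consecutive letters of a vertex, and $W$ is the sum of the $w_u$ over the vertices between them, then
\begin{equation}\label{eq:gvertex}
 \gamma_{j'}=\gamma_j-\Delta_j+W .
\end{equation}
This is immediate unless $j$ is the first letter of a tree edge. In that case the tour goes around a subtree with, say, $m$ vertices. It passes $2m$ sides of tree edges and crosses letters of total weight $4m-W-(2m-1)$. The count changes by $W-1$, as claimed.

We can now state the Ward identities. In them $\gamma_i$ denotes the value at leg $i$.

\begin{Theorem}\label{th:ward}
Let $\Gamma$ satisfy (S) and (L), and let every inner face have at least four sides. Then $I_q$ is invariant under quantum rotations, and the identity
\begin{equation}\label{eq:ward}
 \sum_{i=1}^Nq^{\eta\gamma_i}\,
 I_q\bigl(Kf_1,\dots,Kf_{i-1},E^{(\Delta_i)}f_i,f_{i+1},\dots,f_N\bigr)=0
\end{equation}
holds
\begin{itemize}
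\item[(a)] for the translation $(\epsilon,\eta)=(+,+)$;
\item[(b)] for the conjugate translation $(+,-)$, if all inner faces are quadrangles;
\item[(c)] for the special conformal transformation $(-,-)$, if all $w_v=0$;
\item[(d)] for all four choices of signs, if the hypotheses of (b) and (c) both hold. In this case $I_q$ is an invariant functional on a tensor product of $N$ modules of $\Uaff$.
\end{itemize}
\end{Theorem}

Case (d) contains all fishnets, that is, connected pieces of the square lattice with unit square faces and four-valent internal vertices, with the leg weights chosen such that $w_v=0$. They satisfy (S) because they are simple and bipartite. They satisfy (L) because $U$ meets $2|U|+\partial U/2$ edges. The four-dimensional box, ladder, and window integrals are examples.

Rotation invariance holds term by term, since $h$ and $\chi_n$ are invariant and neither the edges nor the vertices cross in the word. The hypotheses of (a) to (d) can be summarized as
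\begin{equation}\label{eq:hyp}
 \epsilon w_v=w_v\ \text{ for all }v,\qquad \epsilon\eta\,s_e=s_e\ \text{ for all }e .
\end{equation}
We assume this for the rest of the section.

\subsection{Convergence of the currents}

Regard every letter as a function of the radius of its vertex. For a letter $j$ we define two series by modifying \eqref{eq:I}. In $\Jl_j$ we apply $K$ to all letters before $j$ and multiply the letter $j$ by $\xi$ from the left. In $\Jr_j$ we apply $K$ to all letters up to and including $j$, and then multiply the letter $j$ by $\xi$ from the right. The following is the analytic core of the proof.

\begin{Proposition}\label{th:tail}
Under the hypotheses of Theorem~\ref{th:ward}, the series $\Jl_j$ and $\Jr_j$ converge absolutely.
\end{Proposition}

\begin{proof}
The operator $K$ acts on an initial segment of the word. Let $\lambda_e=1$ if exactly one letter of $e$ lies in this segment, and $\lambda_e=0$ otherwise. Applying $K$ to both letters of an edge has no effect. So the angular part of a term is $\N(n;-\lambda)$, with an extra letter $\tau_\eta$. In the radial part $k_e$ is replaced by $k'_e=k_e+\epsilon\eta\lambda_e$, and there is an extra factor $q^{-\epsilon k_v}\le q^{-|k|_\infty}$ at one vertex.

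The edges with $\lambda_e=1$ are the edges outside $T$ which enclose the end of the segment, and possibly one tree edge. They form a path in the dual graph from the outer face to some face $F_0$. The flux of $\lambda$ is $1$ through $F_0$, if $F_0$ is an inner face, and $0$ through all other inner faces. By \eqref{eq:hyp} the cochain $\epsilon\eta k'$ has the flux
\[
 |F|-4+\delta_{F,F_0}\ge0
\]
through each inner face $F$.

Regard this cochain as a flow on the dual graph. Every inner face has a nonnegative source, and if $F_0$ is inner its source is positive. No flow leaves the set of faces which can be reached from $F_0$ by following the flow. Hence this set contains the outer face. So for every $k$ there is a simple dual path from $F_0$ to the outer face which crosses only edges with $k'_e\ne0$. It is empty if $F_0$ is the outer face.

Let $\lambda'$ be the cochain with values $\pm1$ on this path which has the same fluxes as $-\lambda$. Only finitely many paths occur, so \eqref{eq:tree1} holds with one constant for all of them. On the path we have
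\[
 q^{n_e|k'_e|}\,q^{-(n_e-1)}\le q^{|k'_e|},
\]
because $(n_e-1)(|k'_e|-1)\ge0$. Off the path $q^{n_e|k'_e|}\le q^{|k'_e|}$. Thus the flow cancels the growth of $\theta$.

Take for $T'$ a maximal tree. By \eqref{eq:radial}, \eqref{eq:qn}, and \eqref{eq:greedy}, each term is at most $Cq^{|k|_\infty}M^{|\Ed|}q^{M-1}$. This is summable.
\end{proof}

\subsection{Cancellation at vertices and edges}

Put $J_j=\Jl_j-q^{-\eta\Delta_j}\Jr_j$. This is the integral with $E^{(\Delta_j)}$ applied to the letter $j$ and $K$ applied to all earlier letters. We add up the numbers $q^{\eta\gamma_j}J_j$ in two ways. All rearrangements are justified by Proposition~\ref{th:tail}.

First we group the letters by vertices. Let $j<j'$ be consecutive letters of a vertex $v$. Then $\Jl_{j'}$ differs from $\Jr_j$ by the action of $K$ on the complete vertices in between. By \eqref{eq:parts} and \eqref{eq:hyp} we get $\Jl_{j'}=q^{-\eta W}\Jr_j$. By \eqref{eq:gvertex} these two series cancel in the sum.

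There remain $\Jl_j$ for the first letter $j$ and $\Jr_{j'}$ for the last letter $j'$ of $v$. Let $W$ now be the sum of the $w_u$ over all other vertices between $j$ and $j'$. Eqs.~\eqref{eq:parts} and \eqref{eq:gvertex} give
\[
 \Jr_{j'}=q^{\eta(4-w_v-W)}\Jl_j,\qquad
 \gamma_{j'}-\Delta_{j'}=\gamma_j-(4-w_v)+W .
\]
So these two series cancel as well, and
\begin{equation}\label{eq:total}
 \sum_jq^{\eta\gamma_j}J_j=0 .
\end{equation}

Now we group the letters by edges. Let $j<j'$ be the letters of $e$. This edge carries $(\kappa^{s_e}\otimes\id)G$. By (S) it is not a loop. So for fixed $k$ and fixed labels on the other edges only finitely many $n_e$ contribute, and we sum over $n_e$ first. The operator $K$ acts trivially on the complete edges between $j$ and $j'$. Eqs.~\eqref{eq:Ginv} and \eqref{eq:leib} therefore give
\[
 J_j+q^{2\eta+\epsilon s_e}J_{j'}=0 .
\]
By \eqref{eq:hyp} and \eqref{eq:gedge} the exponent is $\eta(\gamma_{j'}-\gamma_j)$. Thus all edges drop out of \eqref{eq:total}.

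The letters before a leg consist of complete edges and earlier legs. So what remains of \eqref{eq:total} is Eq.~\eqref{eq:ward}.

In case (d), Eq.~\eqref{eq:parts} also shows that $I_q$ is invariant under $K$ applied to all legs. By Proposition~\ref{th:affine} in the appendix, the rotations and the four operators $q^{\eta\gamma_i}E^{(\Delta_i)}_{\epsilon\eta}$ make $\D$ a module of $\Uaff$. Eq.~\eqref{eq:ward} expresses invariance under the iterated coproduct of these four generators. This completes the proof of Theorem~\ref{th:ward}. \qed

\subsection{The triangle}

The hypothesis on the faces cannot be dropped. Let $\Gamma$ be a triangle with one leg of weight $2$ at each vertex, and let $T$ consist of the two edges at $v_3$. Then (S) and (L) hold, $s=-1$ on the third edge, and $(\gamma_1,\gamma_2,\gamma_3)=(0,-2,-3)$. Take $(\epsilon,\eta)=(+,+)$, $f_1=\delta_{k,1}\,d$, and $f_2=f_3=\delta_{k,0}$.

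In the first term of \eqref{eq:ward} only the radial part of $E^{(2)}f_1$ contributes. It contains $h(ad)=q^{-1}/[2]$, and \eqref{eq:cycle} applies. In the other two terms one vertex is radial. Its two edges have a common label $m$, the third edge has the label $m\pm1$, and the network equals $h(da)/([2][m])$ with $h(da)=q/[2]$. Put $\Sigma=\sum_{m\ge1}q^m/[m]$. In units of $2\mu^4/[2]^2$ the three terms are
\begin{equation}
 (1+q^{-2})\Sigma,\qquad -\Sigma,\qquad q^{-1}-q^{-2}\Sigma .
\end{equation}
The infinite series cancel, but the sum is $q^{-1}\ne0$.

\section{Planar $\phi^4$ theory}
\label{sec:phi4}

A planar $\phi^4$ graph is a connected plane graph with four-valent vertices, whose external lines all lie in the outer face. Classically it can be evaluated in momentum space or in position space. After deformation the two evaluations behave in opposite ways.

\subsection{The momentum space case}

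Assign a momentum variable to each region cut out by the graph and its external lines. The momentum of a line is the difference of the two adjacent variables. The Feynman integral, smeared in the variables of the outer regions, is then the integral \eqref{eq:I1} of the dual graph $\Gamma$. The internal vertices of $\Gamma$ are the loop momenta, and (L) is ultraviolet power counting. The inner faces of $\Gamma$ correspond to the quartic vertices, so they are quadrangles. Theorems~\ref{th:conv} and~\ref{th:ward} yield:

\begin{Corollary}\label{th:mom}
For every $0<q<1$, the deformed momentum space integral of a planar massless $\phi^4$ graph converges if and only if the undeformed one does. If it converges, it satisfies the Ward identities of both the differential calculus and its conjugate, and it tends to the undeformed integral as $q\to1$.
\end{Corollary}

The coefficients of the divergences become $q$-series. As an example, take the four-loop wheel with its external lines on the rim. After amputation, $\Gamma$ is a square of internal vertices, each joined to one external vertex. Take $f_i=\delta_{k,0}$. The four connecting edges then have the label $1$, and the square has a common label $n$. For $k_v\le0$ the connecting edge cancels the factor $q^{w_vk_v}=q^{k_v}$.

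Fix the radius $q^{k_1}$ of one internal vertex and let $k_1\to-\infty$. By \eqref{eq:cycle} the contribution of this radius tends to $\mu^5\mathcal{P}_q$, where
\begin{equation}
\begin{split}
 \mathcal{P}_q&=\mu^3\sum_{n\ge1}[n]^{-2}\sum_{k_2,k_3,k_4}
 q^{n(|k_1-k_2|+|k_2-k_3|+|k_3-k_4|+|k_4-k_1|)}\\
 &=4\mu^5\sum_{n\ge1}\frac{q^{2n}(1+9q^{2n}+9q^{4n}+q^{6n})}{(1-q^{2n})^5}
 =4\mu^5\sum_{j\ge1}\frac{5j^4+j^2}{6}\,\frac{q^{2j}}{1-q^{2j}} .
\end{split}
\end{equation}
Here the sum over $k_2,k_3,k_4$ equals $(1-q^{2n})^4\sum_{j\ge0}\binom{j+3}{3}^2q^{2nj}$ by Parseval's formula. The divergence is logarithmic for every $q$, and its coefficient is a combination of $q$-zeta values. For $q\to1$ it tends to $20\zeta(5)/8$. This is the classical period of the wheel, in our normalization of the measure.

\subsection{The position space case}

Now we apply Definition~\ref{def:I} to the $\phi^4$ graph itself. All legs have weight $1$, so all $w_v=0$.

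\begin{Theorem}\label{th:pos}
Let $0<q<1$.
\begin{itemize}
\item[(a)] The position space integral of every planar $\phi^4$ graph converges, including graphs with tadpoles and self-energy parts.
\item[(b)] The one-loop four-point graph violates the Ward identity \eqref{eq:ward} for the translation $(+,+)$. This remains true after adding any counterterm between its two vertices which is invariant under rotations and scaling and has finite range in $k$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) We claim that for every $k$ and every nonempty $S\subset\Ed$
\begin{equation}\label{eq:Phi}
 \Phi(S):=\nu(S)+\sum_{e\in S}|k_e|\ge1 .
\end{equation}
The function $\Phi$ is an integer and is additive over the blocks of $S$. For a bridge $\nu=1$. So let $S$ be a loop or a two-connected block, bounded by a cycle of length $\ell$. Let $o$ be the number of legs and half-edges which point outwards from this cycle. If $S$ has $m$ vertices, then $2|S|\le4m-o$. Hence $\nu(S)\ge o/2-2$.

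Let $\Gamma$ have $m'$ vertices and $e'$ edges strictly inside the cycle. There are no legs inside, so $2e'=4m'+2\ell-o$. There are $e'-m'+1$ faces inside, with $2e'+\ell$ sides in total. This gives $\sum_F(4-|F|)=4+\ell-o$. Up to sign, this is the sum of the $k_e$ around the cycle. Therefore
\[
 \Phi(S)\ge o/2-2\qquad\text{and}\qquad\Phi(S)\ge2+\ell-o/2 .
\]
Adding the two inequalities gives $\Phi(S)\ge\ell/2>0$, which proves \eqref{eq:Phi}.

Now use \eqref{eq:tree1} for a maximal tree, together with \eqref{eq:qn} and the identity \eqref{eq:greedy}. A term of \eqref{eq:I} is at most
\[
 CM^{|\Ed|}\prod_eq^{|k_e|}\prod_{l=1}^{M-1}q^{\Phi(S_l)}
 \le CM^{|\Ed|}q^{M-1}\prod_eq^{|k_e|}.
\]
This is summable, because $\Gamma$ is connected and $k_{v_1}$ is confined to a finite set.

(b) By \eqref{eq:leib} we may replace the two legs at each vertex by one leg of weight $2$, carrying their product. Call these products $f_1$ and $f_2$. They span $\D$. The single face has the flux $-2$, and $(\gamma_1,\gamma_2)=(0,-3)$. The kernel of the graph is the product $G(j-1)G(j+1)$ in $\A\otimes\A^{\mathrm{op}}$, where $j=k_{v_1}-k_{v_2}-1$.

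By the Clebsch-Gordan rule, the coefficient of $\chi_n$ in $\sum_{l,m}x^ly^m\chi_l\chi_m$ is $xy(1-xy)^{-1}\sum_{i=0}^{n-1}x^iy^{n-1-i}$. With \eqref{eq:repro} we obtain $I_q=\mu\int f_1B\kappa^{-1}f_2$, where $B=\sum_nB_n(\kappa)P_n$ and
\begin{equation}
 B_n(\kappa)=\beta_n+\sum_{j\ne0}\frac{q^{(n+1)|j|}}{1-q^{2|j|}}\,\kappa^j,
 \qquad \beta_n=\frac{nq^{2n}}{1-q^{2n}} .
\end{equation}
By \eqref{eq:adj} and \eqref{eq:leib} the left hand side of \eqref{eq:ward} is
\[
 \mu q^{-2}\int(Kf_1)\bigl(BE^{(2)}-E^{(2)}B\bigr)\kappa^{-1}f_2 .
\]
Put $z=q^{n+1}\kappa^{-1}$. Comparing coefficients gives
\[
 B_{n+1}(q^{-1}\kappa)-B_n(\kappa)=\beta_{n+1}-\beta_n-\sum_{i\ge1}z^i .
\]
By Proposition~\ref{th:sep}, the part of the commutator which leads from $\A_n$ to $\A_{n+1}$ is $r^{-1}P_{n+1}a$ with the radial factor
\begin{equation}\label{eq:anomaly}
 (1-z^{-1})\bigl(B_{n+1}(q^{-1}\kappa)-B_n(\kappa)\bigr)
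 =1+(1-z^{-1})(\beta_{n+1}-\beta_n).
\end{equation}
This Laurent polynomial has the value $1$ at $z=1$, so it is not zero. A counterterm of the stated kind adds a Laurent polynomial in $\kappa$ to each $B_n$. This changes \eqref{eq:anomaly} by a multiple of $1-z^{-1}$ and leaves the value at $z=1$ unchanged.
\end{proof}

By Theorem~\ref{th:conv}(c) the classical divergences return as $q\to1$. So in position space $q$ is a regulator in the usual sense.

\section{Conclusion}
\label{sec:concl}

Every convergent massless planar scalar Feynman integral in four dimensions has a deformation on quantum Euclidean space with the correct classical limit. For faces with at least four sides the deformation has exact quantum Poincar\'e symmetry, and for fishnets it has quantum affine symmetry. In planar $\phi^4$ theory the hope for a regularization is fulfilled in position space, but the symmetry which motivated the deformation is then anomalous. In momentum space the convergent graphs keep their symmetry and the divergent ones stay divergent.

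These statements concern the Feynman rules of Definition~\ref{def:I}. They do not exclude that other rules behave differently. We have not treated masses, non-planar graphs, or the renormalization of the divergent momentum space graphs. All results are Euclidean. The twist of \cite{Majid94} relates the algebra to quantum Minkowski space, but we have not carried out an analytic continuation of the integrals. We also do not know whether the anomaly of the triangle can be cancelled by a counterterm.

\appendix

\section{Relations of the quantum affine algebra}
\label{sec:app}

Let $(a_{ij})$, $i,j\in\Z/4\Z$, be the Cartan matrix of affine $\mathrm{sl}_4$. We present $\Uaff$ by generators $X_i$, $Y_i$ and commuting invertible $K_i$, with the relations
\begin{equation}\label{eq:aff}
\begin{gathered}
 K_iX_j=q^{-a_{ij}}X_jK_i,\qquad K_iY_j=q^{a_{ij}}Y_jK_i,\\
 X_iY_j-q^{a_{ij}}Y_jX_i=\delta_{ij}\,c_i(1-K_i^2),
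\end{gathered}
\end{equation}
and the quantum Serre relations among the $X_i$ and among the $Y_i$. The nonzero constants $c_i$ depend on the normalization. The coproduct is $X\otimes1+K_i\otimes X$ for $X=X_i,Y_i$. The usual Chevalley generators, for the parameter $q^{-1}$, are multiples of $X_i$ and $Y_iK_i^{-1}$.

The rotations provide the nodes $1$ and $3$. The automorphism $K_1$ multiplies $a,c$ by $q$ and $b,d$ by $q^{-1}$. The skew derivation $X_1$ maps $a\mapsto b$, $c\mapsto d$, and $Y_1$ maps $b\mapsto a$, $d\mapsto c$. Both annihilate the other two generators. For node $3$ exchange $b$ and $c$.

\begin{Proposition}\label{th:affine}
For all $\Delta,\gamma\in\Z$, the rotations together with $K_2=\kappa\theta^{-1}$, $K_0=\kappa^{-1}\theta^{-1}$, and
\[
 X_2=q^{\gamma}E^{(\Delta)}_{++},\quad Y_2=q^{-\gamma}E^{(\Delta)}_{--},\quad
 X_0=q^{\gamma}E^{(\Delta)}_{-+},\quad Y_0=q^{-\gamma}E^{(\Delta)}_{+-}
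\]
define a representation of $\Uaff$ on $\D$ with $K_0K_1K_2K_3=1$.
\end{Proposition}

\begin{proof}
The factors $q^{\pm\gamma}$ do not affect the relations, so let $\gamma=0$. The relations with the $K_i$ are read off from the generators, and $K_1K_3=\theta^2$. The relations among the nodes $1$ and $3$ are those of the rotations.

For the nodes $0$ and $2$ insert Eq.~\eqref{eq:E}. From $ad-q^2da=1-q^2$ we get
\[
 X_iY_i-q^2Y_iX_i=(1-q^2)(1-K_i^2),
\]
the terms with one left and one right multiplication cancelling. The summands of $X_0$ commute with those of $X_2$, and likewise for $Y_0$ and $Y_2$. The commutators $[X_2,Y_0]$ and $[X_0,Y_2]$ map $f$ to
\[
 (q-q^{-1})\,r^{\mp2}\bigl(bc\,f-\theta^{-2}(f)\,bc\bigr),
\]
which vanishes by Eqs.~\eqref{eq:rel}.

For the mixed relations fix $\epsilon,\eta$. For $g\in\A_2$ let $E[g]$ be the operator \eqref{eq:sep} with $\tau_\eta$ replaced by $g$. Rotations commute with $r$, $\kappa$, and $P_n$. Hence
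\[
 X\,E[g]-E[K_1g]\,X=E[Xg]\qquad\text{for }X=X_1,Y_1 .
\]
Taking $g=a,b$ for $\eta=1$ and $g=d,c$ for $\eta=-1$ gives the mixed relations in \eqref{eq:aff} and the Serre relations which are quadratic in $X_1$ or $Y_1$. The remaining Serre relations become $E[a]E[b]=qE[b]E[a]$ for $\eta=1$, and $E[c]E[d]=qE[d]E[c]$ for $\eta=-1$.

Now the part of $E[g]E[g']$ from $\A_n$ to $\A_m$ is the corresponding part of multiplication by $gg'$, times a radial factor which does not depend on $g,g'$. This is clear for $m=n\pm2$. For $m=n$ both intermediate values $n\pm1$ give the same factor,
\[
 r^{-2\epsilon}\bigl(1-q^{\eta(1-\Delta+n)}\kappa^{\epsilon\eta}\bigr)
 \bigl(1-q^{\eta(1-\Delta-n)}\kappa^{\epsilon\eta}\bigr).
\]
So the two relations follow from $ab=qba$ and $cd=qdc$. Node $3$ is treated in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Heisenberg}
W.~Heisenberg, ``\"Uber die in der Theorie der Elementarteilchen auftretende universelle L\"ange,'' {\em Ann. Phys.} {\bf 32} (1938) 20--33.

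\bibitem{Carow}
U.~Carow-Watamura, M.~Schlieker, M.~Scholl, and S.~Watamura, ``Tensor representation of the quantum group $SL_q(2)$ and quantum Minkowski space,'' {\em Z. Phys.} {\bf C48} (1990) 159--166.

\bibitem{Majid93}
S.~Majid, ``Braided momentum in the $q$-Poincar\'e group,'' {\em J. Math. Phys.} {\bf 34} (1993) 2045--2058.

\bibitem{KempfMajid}
A.~Kempf and S.~Majid, ``Algebraic $q$-integration and Fourier theory on quantum and braided spaces,'' {\tt hep-th/9402037}.

\bibitem{Wachter}
H.~Wachter, ``$q$-Integration on quantum spaces,'' {\tt hep-th/0206083}.

\bibitem{Majid94}
S.~Majid, ``$q$-Euclidean space and quantum group Wick rotation by twisting,'' {\tt hep-th/9401112}.

\bibitem{Majid90}
S.~Majid, ``On $q$-regularization,'' {\em Int. J. Mod. Phys.} {\bf A5} (1990) 4689.

\bibitem{Oeckl}
R.~Oeckl, ``Braided quantum field theory,'' {\tt hep-th/9906225}.

\bibitem{BB}
F.~Bachmaier and C.~Blohmann, ``Separation of noncommutative differential calculus on quantum Minkowski space,'' arXiv preprint (2005).

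\bibitem{Chicherin}
D.~Chicherin, V.~Kazakov, F.~Loebbert, D.~M\"uller, and D.~Zhong, ``Yangian symmetry for fishnet Feynman graphs,'' {\tt arXiv:1708.00007}.

\bibitem{LM}
F.~Loebbert and H.~Mathur, ``The Feyn-structure of Yangian symmetry,'' {\tt arXiv:2410.11936}.

\bibitem{FLW}
G.~Ferrando, F.~Loebbert, and Y.~Wang, ``Quantum deformation of Feynman integrals: the one-dimensional case,'' {\tt arXiv:2612.27347}.

\bibitem{CKT}
K.~G. Chetyrkin, A.~L. Kataev, and F.~V. Tkachov, ``New approach to evaluation of multiloop Feynman integrals: the Gegenbauer polynomial $x$-space technique,'' {\em Nucl. Phys.} {\bf B174} (1980) 345.

\bibitem{Barrett}
J.~W. Barrett, ``The classical evaluation of relativistic spin networks,'' {\tt math/9803063}.

\bibitem{Pfeiffer}
H.~Pfeiffer, ``Positivity of relativistic spin network evaluations,'' {\tt gr-qc/0211106}.

\bibitem{Weinberg}
S.~Weinberg, ``High-energy behavior in quantum field theory,'' {\em Phys. Rev.} {\bf 118} (1960) 838.

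\bibitem{Mullin}
R.~C. Mullin, ``On the enumeration of tree-rooted maps,'' {\em Canad. J. Math.} {\bf 19} (1967) 174.

\bibitem{Eymard}
P.~Eymard, ``L'alg\`ebre de Fourier d'un groupe localement compact,'' {\em Bull. Soc. Math. France} {\bf 92} (1964) 181.

\bibitem{BF}
D.~Bernard and G.~Felder, ``Quantum group symmetries in two-dimensional lattice quantum field theory,'' {\em Nucl. Phys.} {\bf B365} (1991) 98.

\bibitem{SV}
S.~Sinel'shchikov and L.~Vaksman, ``Hidden symmetry of the differential calculus on the quantum matrix space,'' {\tt q-alg/9603012}.

\bibitem{KS}
A.~Klimyk and K.~Schm\"udgen, {\em Quantum Groups and Their Representations}. Springer, 1997.

\end{thebibliography}
\end{document}
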